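# Classification of the Scaling Laws for Large Events in Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many driven systems, the recurrence-time distributions of events above different thresholds collapse onto one scaling function. We determine all scaling functions and exponents that can arise in this way in a steady state. A function occurs if and only if it is a mixture of an explicit two-parameter family, and it then occurs in a mixing system. The exponents obey one identity and two inequalities, and nothing more. The classification gives the sharp lower bound $0.2017\ldots$ on the coefficient of variation of any scaling function. We also construct a system that obeys the Gutenberg–Richter law and the gamma recurrence law exactly at every threshold.

---

Slowly driven systems release energy in bursts, and the statistics of the large bursts have long been used to tell such systems apart. The sandpile of Bak et al. [1] accounted for power-law magnitudes. Boffetta et al. [2] pointed out that the waiting times of solar flares, unlike those of the sandpile, are far from Poissonian. Bak et al. [3] and Corral [4] then brought magnitudes and times together for earthquakes. If the events above a threshold $I_c$ occur at rate $R$, Corral's law for the probability density (pdf) of their recurrence time is

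$$P(I_c,\tau)=Rf(R\tau),\tag{1}$$

with $f$ close to a gamma density. Verma et al. [5] proposed for general driven systems the form

$$P(I_c,\tau)=I_c^{-\alpha}\,\tau^{-\beta}F(\tau/\tau_c),\qquad \tau_c\sim I_c^{\gamma},\tag{2}$$

where $F$ is an exponential cutoff. They obtained $\alpha=\gamma(1-\beta)$ for $\beta<1$. For larger $\beta$ their relation contains a further, undetermined exponent. Corral [6] later worked out the moment scaling of such forms in the presence of a fixed smallest time. Other scaling functions, such as double power laws, have been fitted to laboratory fracture [7].

Less is known about which of these laws can actually hold. Molchan [8] proved that $f$ is exponential if Eq. (1) holds for two independent regions and for their union. Saichev and Sornette [9] found that the law is only approximate in the standard aftershock model. Corral [10,11] treated a change of threshold as a renormalization transformation. He showed that the Poisson process is its only finite-mean fixed point among renewal processes with independent magnitudes, and that a model with short-range correlations flows to the same point. He obtained a gamma law perturbatively from a closure assumption, and he stated the construction of a model with a nontrivial law as an open problem [12]. Self-similar branching models exist [13,14], but to our knowledge their recurrence law has not been obtained in closed form.

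In this paper we replace the ansatz (2) by necessary and sufficient conditions on the scaling function and the exponents. We use only stationarity and the fact that raising the threshold removes events without moving the others. We then realize the gamma law exactly. The four results are labelled (I)–(IV).

By a *system* we mean a stationary random set of events $(t_i,I_i)$ with distinct times. For each threshold considered, the events with $I_i>I_c$ are almost surely present and have a finite rate $R$. They divide the time axis into gaps, whose lengths are the recurrence times. Let $J$ be the gap containing $t=0$, and let $L$ be its length. We use the Palm formula [15]: if $\Phi\ge0$ is a function of a gap and the events inside it, then the mean sum of $\Phi$ per unit time is $E[\Phi(J)/L]$. In particular $L$ has the distribution $R\tau P(I_c,\tau)\,d\tau$, and

$$E[1/L]=R=1/\langle\tau\rangle,\qquad E[L]=\langle\tau^2\rangle/\langle\tau\rangle .\tag{3}$$

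Let $\tau_c(I_c)$ be continuous, strictly increasing and unbounded. We say that the system *obeys a scaling law* if, as $I_c\to\infty$, $L/\tau_c$ converges in distribution to some $X$ with $0<X<\infty$. We write the distribution of $X$ as $xg(x)\,dx$ and call $g$ the scaling function. At this stage $g$ may be any measure with $\int xg=1$. The definition is a weak form of the data collapse

$$P(I_c,\tau)\simeq\frac{1}{R\tau_c^2}\,g(\tau/\tau_c).\tag{4}$$

Equation (1) is the case $\tau_c=1/R$, $g=f$. Equation (2) is the case $g\propto x^{-\beta}F(x)$, provided the gaps below the scaling range fill a vanishing fraction of the time. We shall measure magnitudes and thresholds by their *level* $\lambda=\tau_c(I)$, and write $L_\lambda$ when the threshold matters.

For $0<p\le\frac12$ and $w>0$, put $H(p)=-p\ln p-(1-p)\ln(1-p)$ and

$$g_{p,w}(x)=\frac{p\,\mathbf 1_{[pw,\,w)}(x)+(1-p)\,\mathbf 1_{[(1-p)w,\,w)}(x)}{H(p)\,x^2}.\tag{5}$$

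Then $\int xg_{p,w}\,dx=1$. These functions are known as the gap densities of Kakutani's splitting procedure [16,17]. We show that they generate all scaling functions.

**(I)** *A measure $g$ is the scaling function of some system if and only if it has a density of the form*

$$g(x)=\int g_{p,w}(x)\,\pi(dp,dw)\tag{6}$$

*for a probability measure $\pi$. Every such $g$ is the scaling function of a mixing, hence ergodic, system.*

We begin with necessity. Fix $0<c<1$. Lowering the level from $\lambda$ to $c\lambda$ adds finitely many events to each gap. Insert them from left to right. Each one cuts an interval of some length $w$ into pieces of lengths $u\le w-u$. This reduces the total length of the intervals longer than $y$ by

$$k_{u,w}(y)=u\,\mathbf 1_{[u,w)}(y)+(w-u)\,\mathbf 1_{[w-u,w)}(y).$$

The Palm formula and the homogeneity of $k$ give

$$\Pr(L_\lambda>\lambda x)-\Pr(L_{c\lambda}>\lambda x)=E\Big[\frac{\lambda}{L_\lambda}\sum_{\text{cuts in }J}k_{u/\lambda,\,w/\lambda}(x)\Big].\tag{7}$$

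To pass to the limit we must allow for very unequal cuts. Define the measures $\nu_{u,w}(dx)=k_{u,w}(x)\,dx/(ux)$ on $(0,\infty)$. Extend them to the locally compact set

$$T=\{(u,w)\in[0,\infty)\times(0,\infty]:\ 2u\le w\}$$

by setting $\nu_{0,w}=\mathbf 1_{(0,w)}\,dx/x+\delta_w$ for $w<\infty$, and $\nu_{u,\infty}=\mathbf 1_{(u,\infty)}\,dx/x$. For a continuous function $\phi$ supported in $[a,a']\subset(0,\infty)$, put $\Psi_\phi(u,w)=\int\phi\,d\nu_{u,w}$. For $u>0$ and $w<\infty$,

$$\Psi_\phi(u,w)=\int_u^w\phi\,\frac{dx}{x}+\frac{w-u}{u}\int_{w-u}^w\phi\,\frac{dx}{x}.$$

This formula shows that $\Psi_\phi$ is continuous on all of $T$. It vanishes outside the compact set $\{u\le a',\ w\ge a\}$.

Let $\mathcal C$ be the cone of locally finite measures of the form $\int_T\nu_{u,w}\,Q(du,dw)$ with $Q\ge0$. This cone is closed under vague convergence, that is, convergence tested against all such $\phi$. Indeed, suppose that the measures represented by $Q_n$ converge. Each point of $T$ has a neighbourhood on which some $\Psi_\phi$ with $\phi\ge0$ is bounded away from zero. Hence the $Q_n$ are uniformly bounded on compact sets, and a subsequence converges vaguely to some $Q$. Along it $\int\Psi_\phi\,dQ_n\to\int\Psi_\phi\,dQ$, so $Q$ represents the limit.

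Equation (7), multiplied by $dx/x$, is an element of $\mathcal C$. As $\lambda\to\infty$, its left side converges boundedly to $\Pr(cX\le x<X)$ for almost every $x$. Therefore

$$\frac{\Pr(cX\le x<X)}{\ln(1/c)}\,\frac{dx}{x}\in\mathcal C .$$

This measure is the distribution of $c^UX$, with $U$ uniform on $[0,1]$ and independent of $X$. Letting $c\to1$, we find that the distribution of $X$ lies in $\mathcal C$. It has finite mass, whereas $\nu_{0,w}$ and $\nu_{u,\infty}$ have infinite mass, so $Q$ gives these no weight. The remaining $\nu_{u,w}$ equal $[H(p)/p]\,xg_{p,w}(x)\,dx$ with $p=u/w$. This proves Eq. (6).

For sufficiency we first realize $g_{p,w}$ by a *cascade*. In it, every interval of length $\ell$ is cut at distance $p\ell$ from its left end by an event of level $\ell/w$. To place the cascade on the whole time axis, take a stationary renewal process $(\sigma_j)$ on the real line. Its steps are $\ln(1/p)$, labelled "left", with probability $p$, and $\ln[1/(1-p)]$, labelled "right", with probability $1-p$. The mean step is $H(p)$. Let $J_j$ be nested intervals of lengths $e^{\sigma_j}$ that shrink to $t=0$, with $J_{j-1}$ the left or right part of $J_j$ according to the label. These intervals exhaust the axis, and we subdivide each by the cutting rule.

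Let $J^\Lambda$ be the longest $J_j$ of length at most $\Lambda$. The labels below it are independent of each other and of its length, and their probabilities equal the length ratios. Hence the origin is uniform in $J^\Lambda$. The length of $J^\Lambda$ is at least $p\Lambda$ and determines its content. Letting $\Lambda\to\infty$ shows that the cascade is stationary. It is also invariant under a common dilation of times and levels, which only shifts $(\sigma_j)$.

The gap containing the origin at level $\lambda$ is $J^{w\lambda}$. So $\ln(w\lambda/L_\lambda)$ is the distance from a fixed point to the preceding renewal, which has the pdf $\Pr(\text{step}>s)/H(p)$. Changing variables, $L_\lambda/\lambda$ has the pdf $xg_{p,w}(x)$ for every $\lambda$. By Eq. (3) the rate is $1/[\lambda wH(p)]$.

Drawing $(p,w)$ from $\pi$ now gives the function (6) exactly. However, this $\pi$-cascade is in general not ergodic, and its mean rate may be infinite. We remove both defects by using independent cascades in different bands of levels.

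Let $\pi_n$ be $\pi$ conditioned on $1/[wH(p)]\le n+n_0$, with $n_0$ large enough that this event has positive probability for all $n\ge1$. Then $\pi_n\to\pi$ in total variation. The $\pi_n$-cascade has rate $r_n/\lambda$, where $0<r_1\le r_n\le n+n_0$.

For each $n\ge1$ we build an independent *layer*. Divide time into epochs by a Poisson process of rate $e^{-(n+2)^2}$. Fill each epoch from its own independent $\pi_n$-cascade. Give the epoch an independent number $\mu$, with $\ln\mu$ uniform on $[n^2,(n+1)^2]$. Let $\mu_n(t)$ be the number of the epoch containing $t$, and put $\mu_0=1$. Our system consists of those events of layer $n$, for all $n$, whose time $t$ and level $s$ satisfy

$$\mu_{n-1}(t)<s\le\mu_n(t).\tag{8}$$

Two windows of a layer are independent once an epoch boundary separates them, so each layer is mixing. The system is a factor of a product of independent mixing processes, and is therefore mixing. For $s>1$, exactly one $n$ satisfies Eq. (8), and $n<1+\sqrt{\ln s}$. Hence the events with level in $ds$ occur at the rate

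$$\bar r(s)\,\frac{ds}{s^2},\qquad r_1\le\bar r(s)\le n_0+1+\sqrt{\ln s}.\tag{9}$$

It remains to find the scaling function. Fix $B,M>1$. Let $m^2\le\ln\lambda<(m+1)^2$ and $W=[-B\lambda,B\lambda]$. Layers $n<m$ contribute no events above $\lambda$. As $\lambda\to\infty$, each of the following has probability tending to one:

- Layers $n\ge m+3$ contribute no events in $W$. The mean number is at most $2B\lambda\sum_{n\ge m+3}r_ne^{-(n-1)^2}$.
- Layers $m$, $m+1$, $m+2$ have no epoch boundary in $W$. The mean number is at most $6B\lambda e^{-(m+2)^2}$.
- Neither $\mu_m(0)$ nor $\mu_{m+1}(0)$ lies in $[\lambda,M\lambda]$. This fails with probability at most $2\ln M/(2m+1)$.

Assume all three. Put $N=m$ if $\mu_m(0)>\lambda$, and $N=m+1$ otherwise. Then $\mu_{N-1}\le\lambda$ and $\mu_N>M\lambda$ throughout $W$.

Consider the three cascades that fill the epochs containing the origin in layers $m$, $m+1$, $m+2$. Let $\epsilon(\delta)$ be the probability that the $\pi$-cascade has an event above level 1 in $[-\delta,\delta]$, so that $\epsilon(\delta)\to0$ as $\delta\to0$. Except with probability $3\epsilon(B/M)+o(1)$, none of the three has an event above level $M\lambda$ in $W$. In that case the events of the system above $\lambda$ in $W$ are exactly those of the cascade of layer $N$.

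The index $N$ is independent of the cascades, so this cascade is a $\pi$-cascade up to $o(1)$ in total variation. Its gap containing the origin lies in $W$ unless it is longer than $B\lambda$. The total variation distance between $L_\lambda/\lambda$ and $X$ is therefore at most

$$\Pr(X>B)+3\epsilon(B/M)+o(1).$$

Letting $\lambda$, then $M$, then $B$ tend to infinity completes the proof of (I).

Condition (6) is easy to verify for the usual fits. For fixed $w$, the choice $\pi(dp)=4H(p)\,dp$ gives $g=2/w^2$ on $(0,w)$, the spacing law of uniform Kakutani splitting [18]. Mixing over $w$ shows that *every nonincreasing $g$ with $\int xg=1$ is a scaling function*. This includes $x^{-\beta}e^{-x}$ for $0\le\beta<2$, stretched exponentials, and decreasing double power laws with a finite first moment. Threshold invariance therefore cannot single out any one of these shapes.

We turn to the exponents. Let $\tau_c=I_c^\gamma$ and $R=I_c^{-b+o(1)}$, with $\gamma,b>0$. For power-law magnitudes, the exponent of the magnitude pdf is $b+1$. If $g(x)\sim\text{const}\cdot x^{-\beta}$ as $x\to0$, then by Eq. (4) the amplitude of $\tau^{-\beta}$ is proportional to $\tau_c^{\beta-2}/R$. Writing this as $I_c^{-\alpha+o(1)}$, as in Eq. (2), we have

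$$\alpha+b=\gamma(2-\beta).\tag{10}$$

This is the first-moment relation of Verma et al. [5], with their unknown exponent fixed by $\langle\tau\rangle=1/R$; see also Ref. [6]. What is new is the full list of constraints.

**(II)** *A function of the form (6) occurs together with the exponents $b,\gamma>0$ if and only if $b\le\gamma$. Consequently, $(\alpha,\beta,\gamma)$ are the exponents of some system with $b>0$ if and only if*

$$\beta<2,\qquad \gamma(1-\beta)\le\alpha<\gamma(2-\beta).\tag{11}$$

*The system can be chosen mixing.*

By Fatou's lemma, $\liminf R\tau_c=\liminf E[\tau_c/L]\ge E[1/X]>0$. Hence $b\le\gamma$. By Eq. (9), the system constructed above has $b=\gamma$.

For $b<\gamma$, put $\theta=1-b/\gamma$. Replace each event of level $s$ by $\lceil s^\theta\rceil$ events of the same level, placed independently and uniformly in the following unit of time. The system remains mixing, and Eq. (9) gives $R=\lambda^{\theta-1+o(1)}=I_c^{-b+o(1)}$. The length $L$ changes by at most 1, unless an original event above $\lambda$ lies in $[-1,0]$. That event has vanishing probability, so $g$ is unchanged.

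Finally, $\int xg<\infty$ requires $\beta<2$. Every $\beta<2$ occurs: taking $w=1$ and $\pi(dp)\propto p^{-\beta}H(p)\,dp$ gives $g\propto x^{-\beta}$ for $x<\frac12$. With Eq. (10), the condition $0<b\le\gamma$ becomes the second part of Eq. (11). This proves (II).

The relation $\alpha=\gamma(1-\beta)$ of Ref. [5] is thus one edge of the allowed region. An exponent above 2, such as the one reported for solar flares [2], can describe the tail of $g$ but not its behaviour at small $x$.

The classification also forbids many shapes. A scaling function has no atoms, and it cannot be too narrow. From Eq. (5),

$$\int g_{p,w}\,dx=\frac1{wH(p)},\qquad\int x^2g_{p,w}\,dx=\frac{2p(1-p)w}{H(p)} .$$

We use the standard entropy bound $H(p)\le2\ln2\,\sqrt{p(1-p)}$ [19], in the form

$$2p(1-p)\ge C_*H(p)^2,\qquad C_*=\frac1{2\ln^22}=1.04068\ldots\tag{12}$$

The Cauchy–Schwarz inequality applied to Eq. (6) then gives

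$$\int g\,dx\int x^2g\,dx\ge C_*,\tag{13}$$

with equality for $g_{1/2,w}$. *Hence any scaling function in Eq. (1) has a coefficient of variation of at least $\sqrt{C_*-1}=0.2017\ldots$, and this constant is optimal.* De Bruijn and Erdős [20] found related bounds for the longest and shortest gaps of a sequence on a circle. Their extremal sequence has the gap profile of $g_{1/2,w}$.

Real data cover only a finite range of thresholds. The bound has a version for that situation, which assumes no scaling law.

**(III)** *Let $R(I_c)$ be continuous. Suppose that $\langle\tau^2\rangle\le C\langle\tau\rangle^2$, with $C<C_*$, at all thresholds whose rates lie between $R_1$ and $R_2>R_1$. Then*

$$\ln\frac{R_2}{R_1}\le\frac{C-1+2C_*\ln C}{C_*-C}.\tag{14}$$

To see this, use $R$ as the threshold variable. Insert the events in order of decreasing magnitude, and equal ones from left to right. An event that cuts an interval of length $w$ in the ratio $p:1-p$ lowers $\sum\tau^2$ by $2p(1-p)w^2$. It raises $-\sum\tau\ln\tau$ by $wH(p)$.

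The events that enter between $R$ and $R+dR$ have rate $dR$. By the Palm formula, $V(R)=E[L]$ and $S(R)=-E[\ln L]$ are therefore absolutely continuous, with

$$-V'=\overline{2p(1-p)w^2},\qquad S'=\overline{wH(p)} .$$

The bar denotes the average over the events entering at $R$. Equation (12) gives $-V'\ge C_*S'^2$.

By Eq. (3) and Jensen's inequality, $1\le RV\le C$ and $\ln(R/C)\le S\le\ln R$. Put $D=\ln(R_2/R_1)$. Then $S(R_2)-S(R_1)\ge D-\ln C$, and the Cauchy–Schwarz inequality gives

$$\int_{R_1}^{R_2}RS'^2\,dR\ge\frac{[S(R_2)-S(R_1)]^2}{D}\ge D-2\ln C .$$

On the other hand, integration by parts gives

$$C_*\int_{R_1}^{R_2}RS'^2\,dR\le-\int_{R_1}^{R_2}RV'\,dR\le C-1+CD .$$

These two inequalities yield Eq. (14). For example, the coefficient of variation cannot stay below $0.1$ while the rate changes by a factor of $2.8$. It cannot stay below $0.15$ over a factor of $45$.

The mixing systems in (I) approach their scaling law only asymptotically. For the shape used in Refs. [4,5] there is a much simpler system, which is exact at every threshold.

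**(IV)** *Let $0\le\beta<2$ and $\tau_0\ge0$, with $\tau_0>0$ if $\beta\ge1$. There is a mixing system in which, at every threshold, the recurrence times are independent and have the pdf*

$$P(I_c,\tau)=A(I_c)\,(\tau+\tau_0)^{-\beta}e^{-\tau/\tau_c}.\tag{15}$$

The construction uses the monotone coupling of renewal processes with decreasing hazard rates, known in reliability theory [21]. We apply it to all thresholds at once. At level $\lambda=\tau_c$, the hazard rate $h_\lambda(a)=P(a)/\int_a^\infty P$ of the pdf (15) satisfies

$$\frac1{h_\lambda(a)}=\int_0^\infty\Big(1+\frac{s}{a+\tau_0}\Big)^{-\beta}e^{-s/\lambda}\,ds .\tag{16}$$

Hence $h_\lambda(a)\ge1/\lambda$, and $h_\lambda(a)$ is nonincreasing in both $a$ and $\lambda$.

Take a single Poisson process of unit density in the half-plane of points $(t,y)$ with $y>0$. At level $\lambda$, accept a point if $y<h_\lambda(a_\lambda)$, where $a_\lambda$ is the time since the last point accepted at that level. Points with $y<1/\lambda$ are accepted whatever the past, and they occur arbitrarily far back. The rule therefore defines a unique stationary set $Z_\lambda$ of accepted times. After any acceptance, the probability of no further one within a time $\tau$ is $\exp(-\int_0^\tau h_\lambda)$, independently of the past. So $Z_\lambda$ is a renewal process with the pdf (15).

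Let $\lambda<\lambda'$, and start from a point with $y<1/\lambda'$, which both levels accept. As long as $Z_{\lambda'}\subset Z_\lambda$, we have $a_\lambda\le a_{\lambda'}$ and hence $h_\lambda(a_\lambda)\ge h_{\lambda'}(a_{\lambda'})$. The next point of $Z_{\lambda'}$ thus also belongs to $Z_\lambda$. By induction the sets are nested.

Define the level of a point as the supremum of the rational $\lambda$ at which it is accepted. It is finite, because $R\to0$ as $\lambda\to\infty$. The events above level $\lambda$ form a subset of $Z_\lambda$. They have the same rate as $Z_\lambda$, because $R$ is continuous in $\lambda$, so the two sets coincide almost surely. The system is a factor of a Poisson process and is therefore mixing. This proves (IV).

For $\tau_0=0$ and $\beta<1$ we have $R=1/[(1-\beta)\tau_c]$. With $\tau_c=I_c^\gamma$, the magnitudes obey the Gutenberg–Richter law exactly, and Eq. (1) holds exactly with a gamma density $f$. The whole construction is invariant under $(t,y,\lambda)\to(ct,y/c,c\lambda)$. It is thus a non-Poisson fixed point of the renormalization transformation, of the kind sought in Refs. [11,12].

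There is no conflict with the uniqueness results quoted earlier. We do not require the law to survive the superposition of independent regions [8], and our magnitudes are not independent of the past [11]. The recurrence times at any one threshold are nevertheless independent. One artificial feature of the model is that an event can repeat an earlier magnitude exactly.

These results can be compared with published exponents. The earthquake values quoted in Ref. [5] are $\alpha\approx2/3$, $\beta\approx0.3$ and $\gamma\approx1$. They lie approximately on the edge $b=\gamma$ of Eq. (11), and (IV) realizes that edge exactly.

For ion-channel currents, Verma et al. [5] measured $\beta=1.47\pm0.05$ and a magnitude exponent $3.86\pm0.08$. They collapsed their data with the approximation $\alpha=\gamma=3.86$. Equation (11) requires $\alpha<\gamma(2-\beta)\approx2.0$, so these values cannot be the asymptotic exponents of a steady state. They may be effective values for the narrow range of thresholds used.

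Suppose instead that the event rate follows the magnitude tail, so that $b=2.86$, and that the power law extends down to a fixed sampling time. Normalization then gives $\alpha=0$, as in Ref. [6], and Eq. (10) predicts $\gamma=5.4\pm0.5$. Statement (IV) with $\tau_0>0$ supplies a system with these exponents.

In summary, the scaling functions of recurrence times in a steady state are exactly the mixtures (6), and the exponents are exactly those allowed by Eqs. (10) and (11). All of them occur in mixing systems. Nearly periodic recurrence cannot survive a large change of threshold, whereas the gamma law can hold exactly at all thresholds.

Our constructions show what is possible, but they do not say which law a given microscopic dynamics selects. We have also not treated the spatial separations considered in Ref. [5]. A joint classification in space and time is the natural next problem.

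---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] G. Boffetta et al., Phys. Rev. Lett. **83**, 4662 (1999).

[3] P. Bak, K. Christensen, L. Danon, and T. Scanlon, Phys. Rev. Lett. **88**, 178501 (2002).

[4] A. Corral, Phys. Rev. Lett. **92**, 108501 (2004).

[5] M. K. Verma, S. Manna, J. Banerjee, and S. Ghosh, arXiv:nlin/0604042 (2006).

[6] A. Corral, *Scaling in the timing of extreme events*, arXiv:1408.1943 (2014).

[7] H. Li, E. Valdés, and E. Vives, *Double power-law universal scaling function for the distribution of waiting times in labquake catalogues* (2024).

[8] G. Molchan, Pure Appl. Geophys. **162**, 1135 (2005); arXiv:physics/0404111.

[9] A. Saichev and D. Sornette, Phys. Rev. Lett. **97**, 078501 (2006).

[10] A. Corral, Phys. Rev. Lett. **95**, 028501 (2005); arXiv:cond-mat/0409124.

[11] A. Corral, J. Stat. Mech. (2009) P01022; arXiv:0809.4851.

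[12] A. Corral, *Statistical features of earthquake temporal occurrence*, arXiv:cond-mat/0604574 (2006).

[13] D. Vere-Jones, Adv. Appl. Probab. **37**, 908 (2005).

[14] D. Sornette and G. Petrillo, arXiv:2611.41350 (2026).

[15] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed. (Springer, 2008), Chap. 13.

[16] S. Kakutani, in *Measure Theory*, Lecture Notes in Mathematics **541** (Springer, 1976), p. 369.

[17] Y. Smilansky, arXiv:1805.02213 (2018); Y. Smilansky and Y. Solomon, arXiv:2003.11735 (2020).

[18] R. Pyke, Ann. Probab. **8**, 157 (1980).

[19] J. Lin, IEEE Trans. Inf. Theory **37**, 145 (1991).

[20] N. G. de Bruijn and P. Erdős, Proc. K. Ned. Akad. Wet. **52**, 14 (1949).

[21] D. R. Miller, Math. Oper. Res. **4**, 406 (1979); M. Brown, Ann. Probab. **8**, 227 (1980); W. Whitt, Adv. Appl. Probab. **13**, 207 (1981); T. Lindvall, Stoch. Process. Appl. **22**, 1 (1986).
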